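\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\hATE}{\widehat{ATE}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Lasso adjustments of treatment effect estimates\\ without conditions on the covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference after Lasso adjustment of a randomized experiment has relied on the fitted values having a deterministic limit, which is ensured by sparsity or by a large penalty. We remove this requirement. Under the Neyman--Rubin model, a cross-fitted Lasso adjustment based on the population Gram matrix is unbiased and asymptotically normal for every design matrix, every number of covariates and every penalty level. The hypotheses concern only the treated fraction and the outcomes. We give a conservative variance estimate that is valid uniformly along the Lasso path, and a data-driven penalty that attains the smallest variance on the path. The resulting estimator is asymptotically never less efficient than the difference in means. Under standard further conditions it matches an $s$-sparse oracle when $s\log p=o(n)$. We also show that the condition $s\log p=o(\sqrt n)$ of Bloniarz, Liu, Zhang, Sekhon and Yu is sharp for their estimator, including the logarithm.

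\medskip\noindent\textbf{Keywords:} randomized experiment, Neyman--Rubin model, Lasso, cross-fitting, second order Poincar\'e inequality
\end{abstract}

\section{Introduction}

Random assignment allows an average treatment effect (ATE) to be estimated without a model for the outcomes. The difference in means is unbiased, and its normal approximation needs little more than that no single outcome dominates \cite{Hajek,LiDing}. Baseline covariates can make the estimate more precise. However, the theory of each adjustment method adds hypotheses that randomization does not supply, and these become heavier as the number of covariates grows.

Bloniarz et al.\ \cite{BLZSY} proved asymptotic normality of a Lasso-adjusted estimator for $n$ units and $p$ covariates, of which $s$ are relevant. They assume $s\log p=o(\sqrt n)$, together with moment and invertibility conditions on the design, and they ask whether weaker consistency of the Lasso would suffice. The catheter trial that they analyze shows why this matters. It has $n=1013$ and $p=1172$, and their estimate of $s\log p/\sqrt n$ is $3.55$.

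Later work has relaxed the sparsity condition by splitting the sample \cite{Su,LSLD,Kakehi}. It retains the assumption of \emph{stability}, namely that the fitted values converge in mean square to a deterministic vector. Stability cannot be taken for granted when many covariates each carry a little information, and in that case the penalties that ensure it may discard all of the information.

In this paper we prove that stability is not needed. Our central limit theorem for a cross-fitted Lasso adjustment places no condition on the covariates, their number or the penalty (Theorem~\ref{t:clt}). The reason is that the Lasso fit is a Lipschitz function of the response for every design. We show that this property, although it does not make the fit converge, is enough for normality.

To make the result usable, we estimate the covariance between folds (Theorem~\ref{t:var}) and select the penalty from the data (Theorem~\ref{t:tune}). Theorem~\ref{t:eff} compares the resulting variance with that of linear adjustments. Theorem~\ref{t:sharp} answers the question of \cite{BLZSY} negatively for the original estimator, so a change of estimator is necessary.

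\section{Framework and definitions}

Unit $i\in\{1,\dots,n\}$ has fixed potential outcomes $a_i$ under treatment and $b_i$ under control, and fixed covariates $x_i\in\mathbb R^p$. The treatment group $A$ is a uniformly random subset of given size $n_A$, and $B$ is its complement. We observe $a_i$ for $i\in A$, $b_i$ for $i\in B$, and all the covariates. Put $T_i=1\{i\in A\}$, $p_A=n_A/n$ and $p_B=1-p_A$.

For a vector $w$ and a set $D$ of units, $\bar w_D$ is the mean over $D$ and $\var_D(w)$ is the variance with divisor $|D|-1$. The population mean is $\bar w$. The covariates are centered, so that $\bar x=0$. The design matrix $X$ has rows $x_i^T$, and $\Sigma=X^TX/n$.

\section{Treatment effect estimation}

The target is $ATE=\bar a-\bar b$. A linear adjustment has the form
\begin{equation}\label{adj}
[\bar a_A-\bar x_A^T\beta^{(a)}]-[\bar b_B-\bar x_B^T\beta^{(b)}].
\end{equation}
The estimator $\hATE_{\rm Lasso}$ of \cite{BLZSY} inserts the coefficients of two Lasso regressions with intercept, one in each arm. We make three changes: we cross-fit, we use the Gram matrix of all $n$ units, and we truncate very large predictions.

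Fix $K\ge2$. Split $A$ uniformly at random into $A_1,\dots,A_K$, of prescribed sizes differing by at most one, and split $B$ in the same way. The folds are $I_k=A_k\cup B_k$. Write $\cI=(I_1,\dots,I_K)$, $n_k=|I_k|$ and $\pi_k=|A_k|/n_k$. Given $\cI$, the sets $A_k$ are independent simple random samples from the $I_k$ \cite{LSLD}. The working response for fold $k$ is
\begin{equation}\label{z}
z^{(k)}_i=\begin{cases}
np_B\,(a_i-\bar a_{A\setminus A_k})/|A\setminus A_k|,& i\in A\setminus A_k,\\
np_A\,(b_i-\bar b_{B\setminus B_k})/|B\setminus B_k|,& i\in B\setminus B_k,\\
0,& i\in I_k.
\end{cases}
\end{equation}
For $z\in\mathbb R^n$ and $\lambda\ge0$, the Lasso fit is the uniquely defined vector
\[
\cL_\lambda(z)=X\hat\beta,\qquad \hat\beta\in\arg\min_\beta\ \frac1{2n}\|z-X\beta\|_2^2+\lambda\|\beta\|_1 .
\]
Given a level $M$, form $\cF_{k,\lambda}(z)$ by truncating the entries of $\cL_\lambda(z)$ to $[-M,M]$, subtracting their mean over $I_k$, and setting the entries outside $I_k$ to zero. The predictions and the estimator are
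\[
f_\lambda=\sum_k\cF_{k,\lambda}(z^{(k)}),\qquad
\hATE_\lambda=\sum_k\frac{n_k}{n}\Big[\overline{(a-f_\lambda)}_{A_k}-\overline{(b-f_\lambda)}_{B_k}\Big].
\]

\section{Theoretical results}

\subsection{Notation}

Let $\langle u,w\rangle_n=\langle u,w\rangle/n$, with norm $\|\cdot\|_n$. The symbol $\circ$ denotes the entrywise product, and $d_W$ is the Wasserstein distance of order one. Unless otherwise stated, $C$ and $c$ are positive constants that depend only on $K$ and on the constants $c_0$, $L$ below. We take $n$ large enough that every $A_k$ and $B_k$ has at least two units. Define
\[
\sigma_\lambda^2=n\Var(\hATE_\lambda\mid\cI),\qquad \sigma_*^2=\min_{\lambda\ge0}\sigma_\lambda^2,\qquad y_i=|a_i-\bar a|+|b_i-\bar b|.
\]

\subsection{Decomposition of the potential outcomes}

With fixed coefficients, the estimator \eqref{adj} has variance $V(\beta)/(n-1)$, where
\[
V(\beta)=\frac{\|v-X\beta\|_n^2}{p_Ap_B},\qquad v=p_B(a-\bar a)+p_A(b-\bar b),\qquad \beta=p_B\beta^{(a)}+p_A\beta^{(b)}.
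\]
The response \eqref{z} is designed to estimate $v$. The difference in means corresponds to $V(0)$.

Write $a=\bar a+X\beta^{(a)}+e^{(a)}$ and $b=\bar b+X\beta^{(b)}+e^{(b)}$. Let $S$ be the union of the two supports, $s$ the larger of their sizes, and $\delta_n=\max(\|X^Te^{(a)}\|_\infty,\|X^Te^{(b)}\|_\infty)/n$. Theorem~1 of \cite{BLZSY} assumes the following.
\begin{itemize}
\item[(B1)] $p_A$ converges in $(0,1)$, the covariates and residuals have bounded fourth moments, and the variances and covariance of the residuals converge.
\item[(B2)] For constants $C_1>0$ and $C_2>1$, $\|h_S\|_1\le C_1s\|\Sigma h\|_\infty$ whenever $\|h_{S^c}\|_1\le C_2\|h_S\|_1$.
\item[(B3)] $\delta_n=o(1/(s\sqrt{\log p}))$, and the penalties lie between suitable constant multiples of $\sqrt{(\log p)/n}+\delta_n$.
\item[(B4)] $s\log p=o(\sqrt n)$.
\end{itemize}
It concludes that $\sqrt n(\hATE_{\rm Lasso}-ATE)$ converges in law to $N(0,\sigma^2)$, with $\sigma^2=\lim V(\beta)$.

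\subsection{Conditions}

We use two conditions, and neither involves $X$.

\begin{condition}\label{c1}
For a constant $c_0>0$, $c_0\le p_A\le1-c_0$.
\end{condition}

\begin{condition}\label{c2}
For a constant $L$, $\|a-\bar a\|_n^2+\|b-\bar b\|_n^2\le L$. The level $M=M_n\ge1$ satisfies
\[
\max_i|a_i-\bar a|\le M,\qquad \max_i|b_i-\bar b|\le M,\qquad \eps:=M/\sqrt n\to0 .
\]
\end{condition}

Such an $M$ exists exactly when the largest centered outcome is $o(\sqrt n)$, which is the usual condition for the difference in means \cite{LiDing}. If the outcomes have bounded fourth moments, one may take $M=n^{1/3}$.

\begin{thm}\label{t:clt}
Assume Conditions \ref{c1} and \ref{c2}. For every $p$, every $X$, every $\lambda\ge0$ and every value of $\cI$, conditionally on $\cI$, the estimator $\hATE_\lambda$ is unbiased and
\[
d_W\Big(\sqrt n(\hATE_\lambda-ATE),\ N(0,\sigma_\lambda^2)\Big)\le C\eps^{1/32}.
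\]
\end{thm}

Theorem~\ref{t:tune} will show that the variance $\sigma_*^2$ can be attained from the data. The design matters only for how small this variance is.

\begin{thm}\label{t:eff}
Assume Conditions \ref{c1} and \ref{c2}.
\begin{itemize}
\item[(a)] $\sigma_*^2\le V(0)+C/n$.
\item[(b)] Suppose that a set $D$ of units and a number $\nu=\nu_n\ge1$ satisfy
\[
\sum_{i\in D}y_i^2=o(n),\qquad \max_j\frac1n\sum_{i\notin D}x_{ij}^2y_i^2\le\nu^2,
\]
and put $\lambda_0=\nu\sqrt{\log(2p)/n}$. Let $\beta$ be any deterministic sequence such that either $\lambda_0\|\beta\|_1\to0$, or $\beta$ is supported on a set $S$ satisfying (B2) and $s\lambda_0^2\to0$. Then $\sigma_*^2\le V(\beta)+o_p(1)$.
\item[(c)] $E\sigma_*\le\min_\beta\sqrt{V(\beta)}+C\|y\|_\infty\sqrt{\operatorname{rank}(X)/n}+C/\sqrt n$.
\end{itemize}
\end{thm}

Call the outcomes \emph{uniformly square integrable} if $\sup_n n^{-1}\sum_iy_i^21\{y_i>t\}\to0$ as $t\to\infty$.

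\begin{cor}\label{cor}
Assume Conditions \ref{c1} and \ref{c2}.
\begin{itemize}
\item[(i)] Under (B1), (B2) and (B4), $\sigma_*^2\le\sigma^2+o_p(1)$.
\item[(ii)] Suppose the outcomes are uniformly square integrable, $\max_j\Sigma_{jj}$ is bounded, (B2) holds and $s\log(2p)=o(n)$. Then $\sigma_*^2\le V(\beta)+o_p(1)$ for every $\beta$ supported on $S$.
\item[(iii)] Suppose the outcomes are uniformly square integrable and $s\log(ep/s)=o(n)$, where $1\le s\le p$. For any $X$ there is a matrix $\tilde X$, depending only on $X$ and $s$, such that the estimator based on $\tilde X$ has $\sigma_*^2\le\min_{\|\beta\|_0\le s}V(\beta)+o_p(1)$.
\end{itemize}
\end{cor}

The next result shows that neither (B4) nor the range in (iii) can be enlarged.

\begin{thm}\label{t:sharp}
Let $p_A$ converge in $(0,1)$, and let $s\ge1$ and $p$ be sequences of integers.
\begin{itemize}
\item[(a)] Suppose $p\ge4s^2$, $p\to\infty$ and $s\log p/\sqrt n\to c_*\in(0,\infty)$. There are populations with bounded covariates and $\delta_n=0$, satisfying (B1) and (B2), for which the following holds. If both penalties equal $C_0\sqrt{(\log p)/n}$, with $C_0$ any sufficiently large constant, then $\sqrt n(\hATE_{\rm Lasso}-ATE)$ does not converge to $N(0,\sigma^2)$.
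\item[(b)] Suppose $s\le p$ and $\liminf s\log(ep/s)/n>0$. There are a constant $c>0$ and designs $X$ such that, for large $n$ and every estimator $\hATE$, some population with outcomes in $[-1,1]$ has
\[
\min_{\|\beta\|_0\le s}V(\beta)=0\qquad\text{and}\qquad P\big(\sqrt n|\hATE-ATE|>c\big)\ge1/2 .
\]
\end{itemize}
\end{thm}

\begin{rem}
The proof in \cite{BLZSY} uses an $\ell_1$ estimation error of order $o_p(1/\sqrt{\log p})$. In Theorem~\ref{t:sharp}(a) the error is $O_p(1/\sqrt{\log p})$, so the Lasso is consistent, yet the conclusion fails. Theorem~\ref{t:eff}(b) applies to the same populations and gives $\sigma_*^2\le\sigma^2+o_p(1)$.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{t:clt} uses only that $\cL_\lambda$ is $1$-Lipschitz and vanishes at zero. It therefore also covers ridge regression, the elastic net and the group Lasso.
\end{rem}

\section{Neyman-type conservative variance estimate}

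Without stability, the covariance between folds need not vanish. Our estimate therefore has two terms.

The first is a Neyman estimate within folds. Let $g$ be a prediction of the individual effects. It may be zero, or it may be computed like $f_\lambda$, with any fixed penalty, with $(1,-1)$ in place of $(p_B,p_A)$ in \eqref{z} and $2M$ in place of $M$. Put
\[
N_\lambda=\sum_k\frac{n_k}n\left[\frac{\var_{A_k}(a-f_\lambda-\pi_kg)}{\pi_k}+\frac{\var_{B_k}(b-f_\lambda+(1-\pi_k)g)}{1-\pi_k}\right].
\]

The second measures how the predictions respond when training outcomes are deleted at random. Fix $\theta\in(0,1/2]$. Let $\eta_1,\dots,\eta_n$ be independent Bernoulli$(1-\theta)$ variables, let $E_\eta$ average over them alone, and put $f^\eta=\sum_k\cF_{k,\lambda}(\eta\circ z^{(k)})$. Define
\[
R_{ij}=E_\eta[f_i^\eta\mid\eta_j=1]-E_\eta[f_i^\eta\mid\eta_j=0],\qquad
\xi_j=\frac{T_j-\pi_k}{\pi_k(1-\pi_k)}\quad(j\in I_k),
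\]
and $J=R\diag(\xi)$. The variance estimate is
\[
\hat\sigma_\lambda^2=N_\lambda+n^{-1}\tr(J^2).
\]
It is a function of the observed data. Write
\[
\Gamma=\sum_k\frac{n_k}{n}\var_{I_k}(a-b-g)\ge0,\qquad \Delta_n=\sqrt\theta+\eps^{1/6}/\sqrt\theta .
\]
For example, $\theta=\eps^{1/6}$ gives $\Delta_n=2\eps^{1/12}$.

\begin{thm}\label{t:var}
Assume Conditions \ref{c1} and \ref{c2}. For every $X$ and $\cI$,
\[
E\Big[\sup_{\lambda\ge0}\big|\hat\sigma_\lambda^2-\sigma_\lambda^2-\Gamma\big|\ \Big|\ \cI\Big]\le C\Delta_n .
\]
\end{thm}

Since $\Gamma$ does not depend on $\lambda$, minimizing $\hat\sigma^2_\lambda$ targets the true variance. Near ties between distant penalties could make the choice depend on the estimation error, so we break them at random. Let $Q_\lambda=\sum_k\|\cL_\lambda(z^{(k)})\|_n^2$. Draw $\gamma$ uniformly from $[0,\sqrt{\Delta_n}]$, independently of everything else, and let $\hat\lambda$ be the smallest minimizer of $\hat\sigma_\lambda^2+\gamma Q_\lambda$ over $\lambda\ge0$.

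\begin{thm}\label{t:tune}
Assume Conditions \ref{c1} and \ref{c2}, and choose $\theta$ so that $\Delta_n\to0$. For any sequence of designs, on a suitable probability space,
\[
\sqrt n(\hATE_{\hat\lambda}-ATE)=\sigma_*Z+o_p(1),\qquad \hat\sigma^2_{\hat\lambda}=\sigma_*^2+\Gamma+o_p(1),
\]
where $Z$ is standard normal and independent of $\cI$. If $\sigma_*$ is bounded away from zero in probability, the interval $\hATE_{\hat\lambda}\pm z_{1-\alpha/2}\,(\max\{\hat\sigma^2_{\hat\lambda},0\}/n)^{1/2}$ has asymptotic coverage at least $1-\alpha$.
\end{thm}

\begin{rem}
With $g=0$, $\Gamma$ is at most Neyman's usual excess $\var_{\{1,\dots,n\}}(a-b)$, up to $O(1/n)$. By Theorem~\ref{t:eff}(a), the interval is then asymptotically no wider than the unadjusted one, whatever the covariates.
\end{rem}

\section{Related work}

The estimator is assembled from known parts. Splitting within arms is the conditional cross-fitting of Lu, Shi, Liu and Ding \cite{LSLD}. The population Gram matrix is used by Lu, Yang and Wang \cite{LYW} for least squares and by Kakehi \cite{Kakehi} for the cross-fitted Lasso. The weighting in $v$ appears in Lin \cite{Lin}.

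Wager et al.\ \cite{Wager} showed that risk consistency suffices in a superpopulation model. For finite populations, Su et al.\ \cite{Su} and Lu et al.\ \cite{LSLD} reach the oracle variance under stability. The closest result is Theorem~4 of \cite{Kakehi}. For bounded covariates and outcomes it gives stability, without sparsity, when $\lambda/\sqrt{(\log p)/n}\to\infty$. That paper also treats cross-validated penalties under conditions on the predictions. The consistency step in our Theorem~\ref{t:eff}(b) is a version of this result. Our main contribution is Theorems~\ref{t:clt}, \ref{t:var} and \ref{t:tune}, which do not need stability.

For least squares, the bias that causes a $\sqrt n$ barrier was identified by Lei and Ding \cite{LeiDing}; see also \cite{Chiang,Song}. Theorem~\ref{t:sharp}(a) shows that selection by the Lasso costs the further factor $\log p$. The debiased least squares estimator of \cite{LYW} allows $p$ to be proportional to $n$, with $p<n$.

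Some other results allow unstable fits under different hypotheses. Li and Zhao \cite{LiZhao} use sequential fits and assume that the conditional variance concentrates. For independent observations, Jiang et al.\ \cite{Jiang} compute a nonvanishing covariance between folds in parametric models with random designs. Fava \cite{Fava} proves normality under a locality condition and estimates this covariance by resampling. Our matrix $J$ is a smoothed version of the delete-one differences of Wu and Gagnon-Bartsch \cite{Wu}, in the spirit of the delete-$d$ jackknife. Lipschitz properties of convex fits were combined with Gaussian normal approximation by Bellec and Zhang \cite{BZ}, for Gaussian designs.

\section{Illustrations}

The first example shows that small penalties can be the only useful ones. Divide the units into groups of a fixed size $m$. Let $a_i=b_i=1$ on half of the groups and $a_i=b_i=-1$ on the rest. Take as covariates the group indicators, multiplied by $\sqrt{n/m}$ and centered. Then $\|X^Tz^{(k)}\|_\infty/n\le C\sqrt{m/n}$. Every penalty of order $\sqrt{(\log p)/n}$ or larger eventually returns the zero fit and gains nothing. In contrast, Theorem~\ref{t:eff}(c) gives $E\sigma_*\le C/\sqrt m+o(1)$, while $V(0)\ge4$.

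The second shows that Theorem~\ref{t:clt} fails for the usual cross-fitted regression, which uses the Gram matrix of the training units. Take $K=2$, $p=1$, $\lambda=0$, $b=0$ and balanced signs $a_i=\pm1$. Before centering, let $x_1=n$ and $x_i=a_i$ for $i\ge2$. The slope fitted to the treated training units is $1$ if they exclude unit $1$, and $O(1/n)$ otherwise. If unit $1$ is a control, both folds are predicted exactly, apart from one truncated value. If it is treated, one fold is asymptotically unadjusted. The limit law is thus a mixture of a point mass and a normal law.

\section{Discussion}

Once the Lasso is cross-fitted with the population Gram matrix and truncated, valid inference needs no knowledge of the covariates. Sparsity and invertibility affect only the gain in precision.

The results have some limits. Condition~\ref{c2} restricts the outcomes, whereas (B1) restricts the residuals, so we do not cover populations whose outcome variance diverges while the residual variance stays bounded. The number of folds is fixed, and $\sigma_*$ may depend on the folds. We have not optimized the exponents, and the stated choices of $\theta$ and $\gamma$ are asymptotic ones. In practice $E_\eta$ would be approximated by simulation. The matrix $\tilde X$ in Corollary~\ref{cor}(iii) is exponentially large, so that statement is about statistical possibility and not computation.

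\appendix
\section{Proofs of Theorems \ref{t:clt}--\ref{t:tune} and Corollary \ref{cor}}

We may assume $\bar a=\bar b=0$, except in the proof of Theorem~\ref{t:sharp}(b). In the proofs of Theorems~\ref{t:clt}, \ref{t:var} and \ref{t:tune} we condition on $\cI$. The lemmas are proved in Appendix~B.

We use the following form of Massart's inequality \cite[Lemma 1]{BLZSY}. If $A'$ is a simple random sample from $I$ and $\sum_{i\in I}w_i=0$, then for an absolute constant $c$,
\begin{equation}\label{massart}
P\Big(\Big|\sum_{i\in A'}w_i\Big|>t\Big)\le2\exp\Big(-ct^2\Big/\sum_{i\in I}w_i^2\Big).
\end{equation}

\begin{lem}\label{l:lasso}
(i) $\|\cL_\lambda(z)-\cL_\lambda(z')\|_n^2\le\langle z-z',\cL_\lambda(z)-\cL_\lambda(z')\rangle_n$. Hence $\cL_\lambda$ and $\cF_{k,\lambda}$ are $1$-Lipschitz, and both vanish at zero.

(ii) The function $\lambda\mapsto\|\cL_\lambda(z)\|_n^2$ is continuous on $[0,\infty)$ and zero for large $\lambda$. For $\lambda\le\lambda'$,
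\[
\|\cL_\lambda(z)-\cL_{\lambda'}(z)\|_n^2\le\|\cL_\lambda(z)\|_n^2-\|\cL_{\lambda'}(z)\|_n^2 .
\]
\end{lem}

\subsection{Proof of Theorem \ref{t:clt}}

On $I_k$, let $w$ equal $(1-\pi_k)a+\pi_kb$ minus its mean over $I_k$. Since $\xi$ sums to zero on each fold, direct calculation gives
\begin{equation}\label{F}
F_\lambda:=\sqrt n(\hATE_\lambda-ATE)=n^{-1/2}\langle\xi,w-f_\lambda\rangle .
\end{equation}
Call a random vector \emph{cross-fitted} if its entries on each $I_k$ sum to zero and depend only on the assignments outside $I_k$. The vector $w-f_\lambda$ is cross-fitted and $E\xi_i=0$, so $EF_\lambda=0$.

\begin{lem}\label{l:swap}
Let $T,T'$ be random elements of $\{0,1\}^n$, and define $\xi,\xi'$ from them. Suppose the pairs $(T_i,T_i')$ are independent across folds and exchangeable within folds, and $P(T_i\ne T'_i)\le r$. If $u,u'$ are cross-fitted with respect to these pairs, then
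\[
E(\langle\xi,u\rangle-\langle\xi',u'\rangle)^2\le C\big(rE\|u\|_2^2+E\|u-u'\|_2^2\big).
\]
\end{lem}

In particular $\sigma_\lambda\le C$. We now pass to independent assignments, and then to a smooth function of Gaussian variables.

\medskip\noindent\emph{Independent assignments.}
Put $c_i=(1+|a_i|+|b_i|)/\sqrt n$ and
\[
d(t,t')^2=\sum_ic_i^2\,1\{t_i\ne t_i'\},\qquad t,t'\in\{0,1\}^n .
\]
Then $\sum_ic_i^2\le C$ and $\max_ic_i\le3\eps$. Define $\tilde z^{(k)}(t)$ as in \eqref{z}, but let $t_i$ decide the arm of unit $i$, keep the denominators fixed, and replace the two training means by their expectations given $\cI$. These means and their expectations are bounded by $C$. Hence
\begin{equation}\label{zlip}
|z_i^{(k)}|+|\tilde z^{(k)}_i(t)|\le C\sqrt n\,c_i,\qquad \|\tilde z^{(k)}(t)-\tilde z^{(k)}(t')\|_n\le Cd(t,t').
\end{equation}

We use H\'ajek's coupling \cite{Hajek}. Give the units independent uniform labels on $[0,1]$. In fold $k$, let $T$ select the $|A_k|$ smallest labels and let $T'$ select the labels below $\pi_k$. The $T'_i$ are independent, and $T,T'$ differ in $|\sum_{I_k}T_i'-|A_k||$ places in that fold. By symmetry, $P(T_i\ne T_i')\le Cn^{-1/2}\le C\eps$. The training means have variance at most $C/n$, so
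\begin{equation}\label{couple}
Ed(T,T')^2\le C\eps,\qquad E\|z^{(k)}-\tilde z^{(k)}(T')\|_n^2\le C\eps .
\end{equation}

From now on a prime on a statistic means that it is computed from $T'$ and $\tilde z^{(k)}(T')$. Thus $F'=\langle\xi',u(T')\rangle$, where
\[
u(t)=n^{-1/2}\Big(w-\sum_k\cF_{k,\lambda}(\tilde z^{(k)}(t))\Big).
\]
Lemmas~\ref{l:lasso} and \ref{l:swap} give
\begin{gather}
\|u\|_2\le C,\qquad\|u\|_\infty\le C\eps,\qquad\|u(t)-u(t')\|_2\le Cd(t,t'),\label{u}\\
E(F_\lambda-F')^2\le C\eps .\label{FF}
\end{gather}
The vector $u$ itself need not concentrate, but its linear functionals do, by the next lemma.

\begin{lem}\label{l:conc}
If $|\phi(t)-\phi(t')|\le d(t,t')$ for all $t,t'$, then $\Var\phi\le C\eps$ under every product measure on $\{0,1\}^n$.
\end{lem}

\noindent\emph{Smoothing.}
Represent $T_i'=1\{G_i\le q_i\}$, with $G$ a standard Gaussian vector, and regard $\xi'$, $u$ and $F'$ as functions of $G$. For $0<r\le1/2$ put $\rho=\sqrt{1-r^2}$ and
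\[
P_r\phi(x)=E\phi(\rho x+rG^*),
\]
where $G^*$ is an independent copy of $G$. Let $\psi_i=P_r\xi_i'$ and $U=P_ru$. Since $u_i$ does not depend on $G_i$,
\[
\tilde F:=P_rF'=\sum_i\psi_i(G_i)U_i(G).
\]
The half-sum of $G_i$ and $\rho G_i+rG_i^*$ has a bounded density. It is independent of their difference, which has standard deviation at most $2r$. So these two variables fall on opposite sides of $q_i$ with probability at most $Cr$. Jensen's inequality, Lemma~\ref{l:swap} and \eqref{u} now give
\begin{equation}\label{smooth}
E(F'-\tilde F)^2\le E\big(F'(G)-F'(\rho G+rG^*)\big)^2\le Cr .
\end{equation}

\begin{lem}\label{l:der}
$\kappa_1:=(E\|\nabla\tilde F\|_2^4)^{1/4}\le Cr^{-1}$ and $\kappa_2:=(E\|\nabla^2\tilde F\|_{\rm op}^4)^{1/4}\le C\eps^{1/4}r^{-2}$.
\end{lem}

Chatterjee's second order Poincar\'e inequality \cite[Theorem 2.2]{Chatterjee} applies to a $C^2$ function of a standard Gaussian vector with finite fourth moment and variance $\tilde\sigma^2>0$. It says that the total variation distance to the normal law with the same mean and variance is at most $2\sqrt5\,\kappa_1\kappa_2/\tilde\sigma^2$. A maximal coupling and the Cauchy--Schwarz inequality then give
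\[
d_W(\tilde F,N(0,\tilde\sigma^2))\le2\tilde\sigma\big(2\sqrt5\,\kappa_1\kappa_2/\tilde\sigma^2\big)^{1/2}\le C\eps^{1/8}r^{-3/2}.
\]
This is also true if $\tilde\sigma=0$. By \eqref{FF} and \eqref{smooth}, the $L^2$ distance between $F_\lambda$ and $\tilde F$, and hence also $|\sigma_\lambda-\tilde\sigma|$, is at most $C(\sqrt\eps+\sqrt r)$. Take $r=\eps^{1/16}$. If this exceeds $1/2$, the theorem follows from $\sigma_\lambda\le C$. \qed

\subsection{Proof of Theorem \ref{t:eff}}

Let $f^*=\cL_\lambda(v)$. If $f_\lambda$ in \eqref{F} is replaced by the fixed vector $f^\circ=\sum_k\cF_{k,\lambda}(v)$, the conditional variance is
\[
\sum_k\frac{n_k\var_{I_k}(w-f^\circ)}{n\pi_k(1-\pi_k)}\le\frac{\|v-f^*\|_n^2}{p_Ap_B}+\frac Cn .
\]
Here we used $\pi_k=p_A+O(1/n)$, and the fact that truncation cannot increase the error because $|v_i|\le M$. For large $\lambda$ all fits vanish, which proves (a). In general, Lemma~\ref{l:swap} gives
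\begin{equation}\label{oracle}
\sigma_\lambda\le\frac{\|v-f^*\|_n}{\sqrt{p_Ap_B}}+\frac C{\sqrt n}+C\sum_k\Big(E\big[\|\cL_\lambda(z^{(k)})-f^*\|_n^2\mid\cI\big]\Big)^{1/2}.
\end{equation}

We now average over the folds as well. Then $A\setminus A_k$ and $B\setminus B_k$ are each simple random samples from the population. Let $\check z$ be $z^{(k)}$ with the training means replaced by zero. We have $E\check z=v$ and $E\|z^{(k)}-\check z\|_n^2\le C/n$. The covariance matrix of $\check z$ has operator norm at most $C\|y\|_\infty^2$. As $\cL_0$ is the orthogonal projection onto the column space of $X$, (c) follows from \eqref{oracle} with $\lambda=0$.

For (b), write $z^{(k)}-v=\zeta_1+\zeta_2$, where $\zeta_1$ equals $\check z-v$ outside $D$ and zero on $D$. Then $E\|\zeta_2\|_n^2\to0$. By \eqref{massart} and a union bound, $E\|X^T\zeta_1\|_\infty/n\le C\lambda_0$. Comparing the Lasso objective with its value at zero shows that the coefficient vectors of both $\cL_\lambda(z^{(k)})$ and $f^*$ have $\ell_1$ norm at most $C/\lambda$. Lemma~\ref{l:lasso}(i) therefore gives
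\begin{equation}\label{stable}
E\|\cL_\lambda(z^{(k)})-f^*\|_n^2\le C\lambda_0/\lambda+o(1).
\end{equation}
Write $f^*=X\beta^*$. The optimality condition $\langle v-f^*,X\beta-f^*\rangle_n\le\lambda(\|\beta\|_1-\|\beta^*\|_1)$ is equivalent to
\begin{equation}\label{basic}
\|v-f^*\|_n^2+\|X(\beta^*-\beta)\|_n^2\le\|v-X\beta\|_n^2+2\lambda(\|\beta\|_1-\|\beta^*\|_1).
\end{equation}

\begin{lem}\label{l:cone}
Under (B2), $\|h_S\|_1-\|h_{S^c}\|_1\le\sqrt{C_1s}\,\|Xh\|_n$ for all $h$.
\end{lem}

By \eqref{basic}, $\|v-f^*\|_n^2-\|v-X\beta\|_n^2$ is at most $2\lambda\|\beta\|_1$. If $\beta$ is supported on $S$, Lemma~\ref{l:cone} with $h=\beta^*-\beta$ also bounds it by $C_1s\lambda^2$. In either case of (b), we can let $\lambda/\lambda_0\to\infty$ so slowly that the relevant bound tends to zero. The claim follows from \eqref{oracle}, \eqref{stable} and $\sigma_*\le C$. \qed

\subsection{Proof of Corollary \ref{cor}}

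For (i), (B1) gives $\max|x_{ij}|^2=O(\sqrt n)$. Apply Theorem~\ref{t:eff}(b) with $D=\emptyset$ and $\nu^2=O(\sqrt n)$, so that $s\lambda_0^2\to0$ by (B4).

For (ii), take $D=\{i:y_i>t_n\}$ and $\nu=O(t_n)$, with $t_n\to\infty$ slowly.

For (iii), consider the span of each set of $s$ columns of $X$. Choose a $1/2$-net of its unit sphere in $\|\cdot\|_n$, with at most $5^s$ points. Let $\tilde X$ have all these points as columns, so that there are at most $(5ep/s)^s$ of them. (If $X=0$, use (a) of the theorem.) By successive approximation, any vector $f$ in one of the spans equals $\tilde X\tilde\beta$ with $\|\tilde\beta\|_1\le2\|f\|_n$. The best $s$-sparse fit to $v$ is a projection of $v$, so it has $\|\tilde\beta\|_1\le C$. Choose $D$ and $\nu$ as in (ii), so that $\lambda_0\to0$, and apply the first case of Theorem~\ref{t:eff}(b). \qed

\subsection{Proof of Theorem \ref{t:sharp}}

Constants in this proof may depend on the given sequences and on $C_0$.

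\medskip\noindent\emph{Part (a): the population.}
Let $q=\lfloor\log_2(p/s-1)\rfloor$, which is of order $\log p$. Let $m_0\in(2s,4s]$ be a power of two, and let $m$ be the largest multiple of $m_0$ not exceeding $n/(3q)$. Form three disjoint groups of $qm$ units. Since $sq=O(\sqrt n)$, we have $m\to\infty$ and $\rho:=qm/n\to1/3$.

By repeating the rows of a Hadamard matrix, any set whose size is a multiple of $m_0$ carries $2s$ orthogonal sign vectors with sum zero. Choose such vectors $g_l,g_l'$, $l\le s$, on the first group. Divide the second group into $q$ blocks of size $m$, and choose such vectors $\chi_{lj}$, $l\le s$, on block $j$. Extend all these vectors by zero. The covariates are
\[
g_l\quad(l\le s),\qquad\qquad 2g_l+g_l'+\sum_{j\le q}\omega_j\chi_{lj}\quad(l\le s,\ \omega\in\{\pm1\}^q),
\]
with zero columns added to make $p$ in all. Let $e$ be $1$ on the second group, $-1$ on the third and zero elsewhere. Put $b=0$ and $a=s^{-1/2}\sum_lg_l+e$. Then $S$ indexes the $g_l$, $\delta_n=0$, and (B1) holds.

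For a vector $h$, write $h_l$ and $h_{l\omega}$ for its entries and $t_l=\sum_\omega h_{l\omega}$. Let $Yh$ equal $Xh$ on the second group and zero elsewhere. Then
\begin{equation}\label{quad}
\|Xh\|_n^2=\rho\sum_l\big[(h_l+2t_l)^2+t_l^2\big]+\|Yh\|_n^2 .
\end{equation}
Hence $\|h_S\|_1^2\le Cs\|Xh\|_n^2\le Cs\|h\|_1\|\Sigma h\|_\infty$, which implies (B2).

\medskip\noindent\emph{Part (a): the bias.}
Let $\lambda=C_0\sqrt{(\log p)/n}$. Then $s\lambda\to0$ and $\sqrt n\,s\lambda^2\to C_0^2c_*$. The control fit is zero. The error $\hat h$ of the treated coefficients minimizes
\[
\mathcal O(h)=\tfrac12h^T\Sigma_Ah-h^Tc_A+\lambda(\|\beta^{(a)}+h\|_1-\|\beta^{(a)}\|_1),
\]
where $\Sigma_A$ and $c_A$ are the covariances in $A$ of $x$ with itself and with $e$. For large $C_0$, \eqref{massart} shows that, with probability tending to one, all entries of $\bar x_A$, $c_A$ and $\Sigma_A-\Sigma$ are at most $\lambda/2$ in absolute value. On this event $\mathcal O(\hat h)\le0$ gives
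\[
\hat h^T\Sigma_A\hat h\le\lambda(3\|\hat h_S\|_1-\|\hat h_{S^c}\|_1).
\]
Thus $\|\hat h\|_1^2\le16\|\hat h_S\|_1^2\le Cs\|X\hat h\|_n^2\le Cs\lambda(\|\hat h\|_1+\|\hat h\|_1^2)$. It follows that $\|\hat h\|_1\le Cs\lambda$ and $\|X\hat h\|_n^2\le Cs\lambda^2$.

We have $h^Tc_A=\overline{(Yh)}_A-(\bar x_A^Th)\bar e_A$. Therefore, uniformly over $\|h\|_1\le Cs\lambda$,
\[
\mathcal O(h)=\mathcal O_0(h)-\overline{(Yh)}_A+o_p(s\lambda^2),
\]
where $\mathcal O_0(h)=\frac12\|Xh\|_n^2+\lambda(\|\beta^{(a)}+h\|_1-\|\beta^{(a)}\|_1)$. By \eqref{quad}, for every $h$,
\[
\mathcal O_0(h)\ge\sum_l\Big\{\frac\rho2\big[(h_l+2t_l)^2+t_l^2\big]+\lambda(h_l+t_l)\Big\}\ge-s\lambda^2/\rho .
\]

We compare $\hat h$ with an explicit vector. Fix $\alpha\in[0,1]$. Let $\omega^l_j$ be the sign of $\overline{(\chi_{lj})}_A$, with ties counted as $+1$, and put $W=\sum_{l,j}|\overline{(\chi_{lj})}_A|$. Take $h_l=-3\lambda/\rho$, $h_{l,\pm\omega^l}=(1\pm\alpha)\lambda/(2\rho)$, and all other entries zero. For large $n$ we have $3\lambda/\rho<s^{-1/2}$, so
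\[
\mathcal O_0(h)=-s\lambda^2/\rho+\alpha^2s\lambda^2/(2\rho),\qquad \overline{(Yh)}_A=\alpha\lambda W/\rho .
\]
Since $\mathcal O(\hat h)\le\mathcal O(h)$,
\begin{equation}\label{bias}
\overline{(Y\hat h)}_A\ge(\alpha\lambda/\rho)(W-\alpha s\lambda/2)-o_p(s\lambda^2).
\end{equation}

The variables $\overline{(\chi_{lj})}_A$ have a common law, with variance of order $1/(qn)$. After standardization it tends to the normal law by H\'ajek's theorem \cite{Hajek}. Thus $EW\ge cs\lambda$ and $EW^2\le C(s\lambda)^2$. By the Paley--Zygmund inequality, $P(W\ge\alpha s\lambda)\ge\alpha$ for some fixed $\alpha>0$. Apply \eqref{bias} with this $\alpha$ and also with $\alpha=0$. We find that $\sqrt n\,\overline{(Y\hat h)}_A=B_n+o_p(1)$, with $B_n\ge0$ and $\liminf P(B_n\ge c)>0$.

By \eqref{quad} and Cauchy--Schwarz, the first group contributes $O_p(\|X\hat h\|_n\sqrt{s/n})=o_p(n^{-1/2})$ to $\bar x_A^T\hat h$. Hence
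\[
\sqrt n(\hATE_{\rm Lasso}-ATE)=\sqrt n\,\bar e_A-\sqrt n\,\bar x_A^T\hat h=\sqrt n\,\bar e_A-B_n+o_p(1).
\]
The first term tends to $N(0,\sigma^2)$. The expected arctangent of the left side therefore has negative upper limit, which excludes convergence to $N(0,\sigma^2)$.

\medskip\noindent\emph{Part (b).}
Let $q=1+\lfloor\log_2(p/s)\rfloor$ and $N=\min(n,sq)\ge cn$. Divide $N$ units into at most $s$ blocks of size at most $q$. For each block, include as covariates all sign patterns on that block, up to a global sign. This takes at most $s2^{q-1}\le p$ columns. Center them and add zero columns.

Let $b=0$, and let $a$ consist of independent random signs on the $N$ units and zeros elsewhere. Every such population has $\min_{\|\beta\|_0\le s}V(\beta)=0$. With probability tending to one, at least $c'n$ of the $N$ units are controls. Given the data, $n\,ATE$ is then a known number plus a sum of at least $c'n$ independent signs. For small $c$ and large $n$, it lies in any given interval of length $2c\sqrt n$ with probability at most $1/3$. Averaging over the signs yields a fixed population with the stated property. \qed

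\subsection{Proof of Theorem \ref{t:var}}

First fix $\lambda$, and put
\[
N^0=\sum_k\frac{n_k\var_{I_k}(w-f_\lambda)}{n\pi_k(1-\pi_k)} .
\]
Up to constants on $I_k$, the two vectors in the $k$th term of $N_\lambda$ are $(w-f_\lambda)+\pi_k(a-b-g)$ and $(w-f_\lambda)-(1-\pi_k)(a-b-g)$. Condition on the assignments outside $I_k$. The sample variances are unbiased for the variances over $I_k$, so the $k$th term of $N_\lambda$ has mean equal to the $k$th term of $N^0+\Gamma$. Its variance is at most $CM^2/n$, because the centered vectors have entries bounded by $CM$ and mean squares bounded by $C$. Hence
\begin{equation}\label{ney}
E(N_\lambda-N^0-\Gamma)^2\le C\eps^2 .
\end{equation}

By Lemma~\ref{l:lasso} and \eqref{zlip}, column $j$ of $R$ has squared norm at most $Cnc_j^2$, so $\|J\|_F^2\le Cn$. Also $R_{ij}=\operatorname{Cov}_\eta(f_i^\eta,\eta_j)/(\theta(1-\theta))$. Compare two versions $J,\check J$, computed from assignments $t,\check t$, from possibly different responses obeying the first bound in \eqref{zlip}, and from possibly different penalties. Bessel's inequality in $\eta$ and the column bound give
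\begin{equation}\label{Jlip}
\Big|\frac{\tr J^2-\tr\check J^2}{n}\Big|^2\le\frac Cn\|J-\check J\|_F^2\le\frac C\theta E_\eta\|f^\eta-\check f^\eta\|_n^2+Cd(t,\check t)^2 .
\end{equation}

Let $W_\lambda=\hat\sigma^2_\lambda-\Gamma$ and $W'=(N^0)'+\tr((J')^2)/n$. The term $N^0$ is $C$-Lipschitz in $f_\lambda$ for $\|\cdot\|_n$ on the bounded set in question. By \eqref{couple}, \eqref{ney} and \eqref{Jlip}, $E(W_\lambda-W')^2\le C\eps/\theta$. By \eqref{zlip} and \eqref{Jlip}, $\sqrt\theta\,W'$ is a $C$-Lipschitz function of $T'$ for $d$. Lemma~\ref{l:conc} gives $\Var W'\le C\eps/\theta$.

\begin{lem}\label{l:mean}
$|EW'-E(F')^2|\le C(\sqrt\theta+1/n)$.
\end{lem}

Together with \eqref{FF}, these bounds show that for every $\lambda$,
\begin{equation}\label{point}
\Var W_\lambda\le C\eps/\theta,\qquad|EW_\lambda-\sigma_\lambda^2|\le C\Delta_n .
\end{equation}

For uniformity, put $Q_\lambda^\theta=E_\eta\sum_k\|\cL_\lambda(\eta\circ z^{(k)})\|_n^2$. By Lemma~\ref{l:lasso}(ii), $Q_\lambda$ and $Q^\theta_\lambda$ are continuous, nonincreasing, bounded by $C$ and eventually zero. By \eqref{couple} and Lemma~\ref{l:conc}, each has variance at most $C\eps$.

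Let $m=\lceil\eps^{-1/3}\rceil$. Choose $m+1$ grid points, starting at zero, such that $E(Q_\lambda+Q_\lambda^\theta)$ drops by at most $C/m$ across each cell and vanishes at the last point. Let $\Omega$ be the largest drop of $Q_\lambda+Q_\lambda^\theta$ across a cell. Monotonicity and the variance bound at the grid points give
\begin{equation}\label{Q}
E\Omega+E\sup_\lambda|Q_\lambda-EQ_\lambda|\le C(1/m+\sqrt{m\eps})\le C\eps^{1/3}.
\end{equation}
For $\lambda,\lambda'$ in one cell, Lemma~\ref{l:lasso}(ii), \eqref{Jlip} and the Lipschitz dependence of $N_\lambda$ on $f_\lambda$ give $|W_\lambda-W_{\lambda'}|^2\le C\Omega/\theta$. Therefore
\[
E\sup_\lambda|W_\lambda-EW_\lambda|\le C\sqrt{m\eps/\theta}+C\sqrt{E\Omega/\theta}\le C\eps^{1/6}/\sqrt\theta .
\]
The theorem follows from \eqref{point}. \qed

\subsection{Proof of Theorem \ref{t:tune}}

All bounds below are uniform in $X$ and $\cI$. Write $\bar Q_\lambda=EQ_\lambda$. For real $t$, let $\lambda_t$ be the smallest minimizer of $\sigma_\lambda^2+t\bar Q_\lambda$. It exists because this function is continuous and eventually constant. The function $q(t)=\bar Q_{\lambda_t}$ is nonincreasing and takes values in $[0,C]$.

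By Theorem~\ref{t:var} and \eqref{Q}, there is a variable $\mathcal E\ge0$ with $E\mathcal E\le C\Delta_n$ such that
\begin{equation}\label{near}
\sigma^2_{\hat\lambda}+\gamma\bar Q_{\hat\lambda}\le\sigma_\lambda^2+\gamma\bar Q_\lambda+\mathcal E\quad\text{for all }\lambda .
\end{equation}
In particular $\sigma_{\hat\lambda}^2=\sigma_*^2+o_p(1)$, and Theorem~\ref{t:var} gives the claim about $\hat\sigma^2_{\hat\lambda}$.

Take $\lambda=\lambda_t$ in \eqref{near} and use the optimality of $\lambda_t$. This gives $(\gamma-t)(\bar Q_{\hat\lambda}-q(t))\le\mathcal E$. With $t=\gamma\pm h$, where $h>0$, we obtain
\[
|\bar Q_{\hat\lambda}-q(\gamma)|\le q(\gamma-h)-q(\gamma+h)+\mathcal E/h .
\]
As $\gamma$ is uniform, the right side has mean at most $Ch/\sqrt{\Delta_n}+C\Delta_n/h$. This tends to zero for $h=\Delta_n^{3/4}$. By \eqref{Q} and Lemma~\ref{l:lasso}(ii),
\begin{equation}\label{close}
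\|f_{\hat\lambda}-f_{\lambda_\gamma}\|_n^2\le|Q_{\hat\lambda}-Q_{\lambda_\gamma}|=o_p(1).
\end{equation}

Condition on the assignments outside $I_k$. By Lemma~\ref{l:lasso}(ii), the curve $\{\cF_{k,\lambda}(z^{(k)}):\lambda\ge0\}$ is covered by $1+C/x^2$ balls of radius $x$ in $\|\cdot\|_n$. By \eqref{massart}, the process $f\mapsto n^{-1/2}\langle\xi,f\rangle$ on this curve has sub-Gaussian increments for $C\|\cdot\|_n$. Dudley's bound \cite[Corollary 2.2.8]{vdVW} shows that the expected supremum of its increments over pairs at distance at most $\delta$ is at most
\[
C\int_0^\delta\sqrt{\log(2+C/x^2)}\,dx,
\]
which tends to zero with $\delta$. Summing over $k$ and using \eqref{close} gives $F_{\hat\lambda}=F_{\lambda_\gamma}+o_p(1)$.

Given $\cI$ and $\gamma$, the penalty $\lambda_\gamma$ is fixed. By Theorem~\ref{t:clt}, we can couple $F_{\lambda_\gamma}$ with a conditionally standard normal $Z$ so that $E|F_{\lambda_\gamma}-\sigma_{\lambda_\gamma}Z|\le C\eps^{1/32}$. Finally, $0\le\sigma^2_{\lambda_\gamma}-\sigma_*^2\le C\sqrt{\Delta_n}$. This proves the expansion, and the coverage statement follows because $\Gamma\ge0$. \qed

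\section{Proofs of Lemmas}

\subsection{Proof of Lemma \ref{l:lasso}}

These are standard consequences of Lasso duality. Let $f=\cL_\lambda(z)=X\hat\beta$ and $\mathcal C_\lambda=\{e:\|X^Te\|_\infty\le n\lambda\}$. The optimality conditions say that $z-f\in\mathcal C_\lambda$ and $\langle z-f,f\rangle_n=\lambda\|\hat\beta\|_1$. Hence
\begin{equation}\label{proj}
\langle z-f-e,f\rangle_n\ge0\quad\text{for all }e\in\mathcal C_\lambda .
\end{equation}
Apply this to $z$ and to $z'$, each time with $e$ the other residual, and add. This proves the inequality in (i). Truncation, restriction and centering are all $1$-Lipschitz.

For $\lambda\le\lambda'$ we have $\mathcal C_\lambda\subset\mathcal C_{\lambda'}$. Thus \eqref{proj} at $\lambda'$ gives $\langle\cL_\lambda(z)-\cL_{\lambda'}(z),\cL_{\lambda'}(z)\rangle_n\ge0$, which is the inequality in (ii). The minimum of the Lasso objective is $(\|z\|_n^2-\|f\|_n^2)/2$. As a finite infimum of nondecreasing affine functions of $\lambda$, it is concave, nondecreasing and upper semicontinuous, hence continuous on $[0,\infty)$. The fit is zero when $z\in\mathcal C_\lambda$. \qed

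\subsection{Proof of Lemma \ref{l:swap}}

If $\zeta$ is exchangeable and $h$ is a fixed vector with sum zero, then
\[
E\langle\zeta,h\rangle^2=(E\zeta_1^2-E\zeta_1\zeta_2)\|h\|_2^2\le2E\zeta_1^2\,\|h\|_2^2 .
\]
Write the contribution of fold $k$ as $\langle\xi-\xi',u\rangle+\langle\xi',u-u'\rangle$, with sums restricted to $I_k$. Condition on the other folds and apply the inequality to both terms. Then sum over the $K$ folds. \qed

\subsection{Proof of Lemma \ref{l:conc}}

Let $\mu$ be a median of $\phi$, and put $\Phi(t)=\min\{d(t,t')^2:\phi(t')\le\mu\}$. Changing $t_i$ changes $\Phi$ by at most $c_i^2$. The Efron--Stein inequality gives $\Var\Phi\le\sum_ic_i^4\le C\eps^2$. Since $P(\Phi=0)\ge1/2$, we have $(E\Phi)^2\le2\Var\Phi$. Hence $E(\phi-\mu)_+^2\le E\Phi\le C\eps$. The same argument applies to $-\phi$. \qed

\subsection{Proof of Lemma \ref{l:der}}

Let $\phi$ be bounded and vector valued. Differentiating the Gaussian kernel gives
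\[
\partial_jP_r\phi=(\rho/r)E[G_j^*\phi],\qquad\partial_j\partial_lP_r\phi=(\rho/r)^2E[(G_j^*G_l^*-1\{j=l\})\phi],
\]
where $\phi$ is evaluated at $\rho x+rG^*$ and $x$ is fixed. By Bessel's inequality, at every $x$,
\begin{equation}\label{bessel}
\|\nabla P_r\phi\|_F^2\le r^{-2}E\|\phi-E\phi\|_2^2,\qquad\sum_i\|\nabla^2P_r\phi_i\|_F^2\le2r^{-4}E\|\phi\|_2^2 .
\end{equation}
Write $H_i=\nabla^2U_i$, and let $\dot\psi_i,\ddot\psi_i$ be the derivatives of $\psi_i$. From \eqref{u} and \eqref{bessel},
\[
|\psi_i|+r|\dot\psi_i|+r^2|\ddot\psi_i|\le C,\qquad\|\nabla U\|_F\le C/r,\qquad\tr\sum_iH_i^2\le Cr^{-4}.
\]
Also $\|U\|_2\le C$ and $\|U\|_\infty\le C\eps$.

For fixed $x$, the indicators determined by $\rho x+rG^*$ are independent. So Lemma~\ref{l:conc} applies to $\langle h,u\rangle$ for every unit vector $h$, and \eqref{bessel} gives
\begin{equation}\label{op}
\|\nabla U\|_{\rm op}\le C\sqrt\eps/r .
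\end{equation}
Next, $P_r=P_{r_1}P_{r_1}$ with $r_1^2=1-\rho\ge r^2/2$. The directional derivative of $U$ is therefore $\partial_hU=\sqrt\rho\,P_{r_1}(\partial_hP_{r_1}u)$. The inner function has norm at most $C\sqrt\eps/r$, by \eqref{op} with $r_1$ in place of $r$. Using \eqref{bessel} again,
\[
h^T\Big(\sum_iH_i^2\Big)h=\|\nabla\partial_hU\|_F^2\le C\eps r^{-4}.
\]

The derivatives of $\tilde F$ are
\begin{align*}
\nabla\tilde F&=\dot\psi\circ U+\sum_i\psi_i\nabla U_i,\\
\nabla^2\tilde F&=\diag(\ddot\psi\circ U)+\diag(\dot\psi)\nabla U+(\nabla U)^T\diag(\dot\psi)+\sum_i\psi_iH_i .
\end{align*}
The first term of the gradient has norm at most $C/r$. The first three terms of the Hessian have operator norm at most $C\sqrt\eps/r^2$.

We split the two remaining sums by fold. Given the coordinates outside $I_k$, the $\nabla U_i$ and $H_i$ with $i\in I_k$ are fixed, while the $\psi_i$ are independent, centered and bounded. Expanding the fourth power gives $E\|\sum_{i\in I_k}\psi_i\nabla U_i\|_2^4\le Cr^{-4}$. Similarly, since $|\tr(H_iH_jH_iH_j)|\le\tr(H_i^2H_j^2)$,
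\[
E\Big\|\sum_{i\in I_k}\psi_iH_i\Big\|_{\rm op}^4\le E\tr\Big[\Big(\sum_{i\in I_k}\psi_iH_i\Big)^4\Big]\le CE\tr\Big[\Big(\sum_{i\in I_k}H_i^2\Big)^2\Big]\le C\eps r^{-8}.
\]
The last step bounds $\tr(H^2)$ by $\|H\|_{\rm op}\tr H$ for positive semidefinite $H$. Summing over folds proves the lemma. \qed

\subsection{Proof of Lemma \ref{l:cone}}

Let $\Psi(h)=\|h_S\|_1-\|h_{S^c}\|_1-\|Xh\|_n^2/2$. Outside the cone $\|h_{S^c}\|_1\le\|h_S\|_1$ it is negative. On the cone, (B2) shows that $Xh\ne0$ unless $h=0$. Hence $\Psi$ attains its maximum at some $h^*$ in the cone.

Varying one coordinate shows that $\|\Sigma h^*\|_\infty\le1$, so $\|h_S^*\|_1\le C_1s$. Optimality along the ray through $h^*$ gives $\Psi(h^*)=(\|h^*_S\|_1-\|h^*_{S^c}\|_1)/2\le C_1s/2$. Thus $\Psi(th)\le C_1s/2$ for all $h$ and all $t>0$. Maximizing over $t$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{l:mean}}

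We work with the independent assignments and omit the primes. Let $F_k$ be the contribution of fold $k$ to $F$. Conditioning on the other folds gives $\sum_kEF_k^2=EN^0+O(1/n)$. Also $J_{ij}=0$ when $i$ and $j$ lie in the same fold. It remains to compare the terms with $i\in I_k$, $j\in I_l$ and $k\ne l$.

Let $\mathcal G$ record the assignments outside $I_k\cup I_l$, and put $m_{ij}=E[\xi_jf_i\mid\mathcal G]$ and $m_{ji}=E[\xi_if_j\mid\mathcal G]$. Given $\mathcal G$, the variable $\xi_j(w_i-f_i)$ depends only on fold $l$, and $\xi_i(w_j-f_j)$ depends only on fold $k$. Therefore
\[
EF_kF_l=\frac1nE\sum_{i\in I_k,\,j\in I_l}m_{ij}m_{ji}.
\]
For the same reason $E[J_{ij}J_{ji}\mid\mathcal G]=\tilde m_{ij}\tilde m_{ji}$, where $\tilde m_{ij}=E[J_{ij}\mid\mathcal G]$.

When $\eta_j=0$, the prediction $f_i^\eta$ does not depend on $T_j$, so its product with $\xi_j$ has conditional mean zero. It follows that
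\[
(1-\theta)\tilde m_{ij}=E[\xi_jE_\eta f_i^\eta\mid\mathcal G].
\]
The $\xi_j$ are orthogonal and bounded. Bessel's inequality and Lemma~\ref{l:lasso} give
\[
\sum_{i,j}m_{ij}^2\le Cn,\qquad
\sum_{i,j}\big((1-\theta)\tilde m_{ij}-m_{ij}\big)^2\le CE\big[E_\eta\|f^\eta-f\|_2^2\mid\mathcal G\big]\le C\theta n .
\]
Hence $\sum_{i,j}(\tilde m_{ij}-m_{ij})^2\le C\theta n$, and the same bounds hold with $k$ and $l$ exchanged. By Cauchy--Schwarz,
\[
\Big|\frac1nE\tr(J^2)-\sum_{k\ne l}EF_kF_l\Big|\le C\sqrt\theta .\qquad\qed
\]

\end{document}
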